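\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Supports of Cherednik algebra modules without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth, Gusenbauer, Juteau and Lanini found a necessary condition for a line to lie outside the support of an irreducible lowest weight module of a rational Cherednik algebra, and hence for the module to be finite dimensional. Their proof computes the monodromy of a flat connection. We prove the full theorem by induction on the degree of a polynomial, using only the formula for the Euler element. We also obtain their necessary conditions for the existence of a map between standard modules, by taking the first non-zero term of a Taylor expansion.
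\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This paper gives a short proof of the main theorem of Griffeth, Gusenbauer, Juteau and Lanini \cite{GGJL}, their criterion for the support and finite dimensionality of the irreducible modules $L_c(\lambda)$ of a rational Cherednik algebra (Theorem \ref{main} below). The idea is to regard elements of a standard module as vector-valued polynomials and to evaluate the Euler identity at a point. The proof is given in this introduction, in \ref{main proof}. It depends only on Lemma \ref{euler lemma}, a direct calculation from the definition of the Dunkl operators.

The same point of view yields the other two theorems stated in the introduction of \cite{GGJL}, which concern maps between standard modules. We prove them in section \ref{initial}. Theorems \ref{flag}, \ref{recursion} and \ref{main} carry the same numbers here as in the arXiv version of \cite{GGJL}, to which all our citations of that paper refer.

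\subsection{Data} Complete definitions are in section \ref{basics}. Throughout, $V$ is a complex vector space of dimension $n$ and $G \subseteq \mathrm{GL}(V)$ is a finite group, not necessarily generated by its set $R$ of reflections. A conjugation-invariant function $r \mapsto c_r$ from $R$ to $\CC$ determines a rational Cherednik algebra $H_c(G,V)$. The central element
$$z=\sum_{r \in R} c_r(1-r) \in \CC G$$
acts on each irreducible $G$-module $S^\lambda$ by a scalar $c_\lambda$, and $\mu >_c \lambda$ means that $c_\mu-c_\lambda \in \ZZ_{>0}$. The standard module $\Delta_c(\lambda)=\CC[V] \otimes S^\lambda$ is the space of polynomial maps $f:V \rightarrow S^\lambda$, with $G$ acting by
\begin{equation} \label{action}
(g \cdot f)(gp)=g(f(p)) \quad \text{for $g \in G$ and $p \in V$.}
\end{equation}
Its irreducible quotient is $L_c(\lambda)$.

For a non-zero $v \in V$ put $S=\CC^\times v$. Let $G_S$ be the stabilizer of $v$, let $N_S$ be the stabilizer of the line $\CC v$, and let
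$$L=\CC v,$$
regarded as a one-dimensional $N_S$-module. The group $G_S$ acts trivially on $L$. In \cite{GGJL} one writes $N_S=G_S \rtimes \la h \ra$ and defines $L$ by letting $h$ act as $e^{2\pi i/n_S}$, where $n_S$ is the order of $h$. This is the same module, since $h$ is normalized in \cite[4.2]{GGJL} so that $hv=e^{2 \pi i/n_S}v$. We will not need the splitting.

\subsection{Maps between standard modules} Let $0=V_0 \subset V_1 \subset \cdots \subset V_n=V$ be a complete flag of subspaces, let $G_j$ be the pointwise stabilizer of $V_j$, and put $R_j=R \cap G_j$. A \emph{tableau of shape $\lambda$} is a sequence $T=(\lambda=\lambda^0,\lambda^1,\dots,\lambda^n)$ in which $S^{\lambda^{j+1}}$ is an irreducible constituent of the restriction of $S^{\lambda^j}$ to $G_{j+1}$. Define $c_{\lambda^j}$ using the group $G_j$, and for $0 \leq j<n$ set
\begin{equation} \label{content}
c_{T,n-j}=c_{\lambda^{j+1}}-c_{\lambda^j}+\sum_{r \in R_j \setminus R_{j+1}} c_r.
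\end{equation}
This is the eigenvalue of $\sum_{r \in R_j \setminus R_{j+1}} c_r r$ on the copies of $S^{\lambda^{j+1}}$ in $S^{\lambda^j}$.

\begin{theorem} \label{flag}
Suppose $\mathrm{Hom}(\Delta_c(\lambda),\Delta_c(\mu)) \neq 0$. Then every complete flag admits tableaux $T$ of shape $\lambda$ and $U$ of shape $\mu$ such that $c_{U,j}-c_{T,j} \in \ZZ_{\geq 0}$ for $1 \leq j \leq n$.
\end{theorem}

This will follow from the next theorem by induction on $n$. Fix a $G$-invariant positive definite Hermitian form on $V$. For $S=\CC^\times v$, let $S^\perp$ be the orthogonal complement of $v$ and put $R_S=R \cap G_S$. The element $z_S=\sum_{r \in R_S} c_r(1-r)$ is central in $\CC N_S$, so it acts on an irreducible $N_S$-module $S^\chi$ by a scalar $c_\chi$. For an $N_S$-module $E$ we write $\Delta_c^S(E)=\CC[S^\perp] \otimes E$ for the standard module of $H_c(G_S,S^\perp)$, equipped with its natural action of $N_S$.

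\begin{theorem} \label{recursion}
Suppose $\mathrm{Hom}(\Delta_c(\lambda),\Delta_c(\mu)) \neq 0$, and let $S=\CC^\times v$ with $v \neq 0$. Then $S^\lambda$ and $S^\mu$ contain irreducible $N_S$-modules $S^\chi$ and $S^\nu$, respectively, such that
$$k=(c_\lambda-c_\mu)-(c_\chi-c_\nu)$$
is a non-negative integer and there is a non-zero $H_c(G_S,S^\perp) \rtimes N_S$-module map
$$\Delta_c^S(S^\chi \otimes L^{\otimes k}) \longrightarrow \Delta_c^S(S^\nu).$$
\end{theorem}

In \cite{GGJL} these two theorems are stated for reflection groups with $V^G=0$, with $S$ a stratum and the $V_j$ closures of strata. In that case $\CC v$ is the fixed space of $G_S$, so $N_S$ is the normalizer of $G_S$ and $S^\perp$ is the unique $G_S$-stable complement to $\CC v$. Our notation therefore agrees with theirs.

\subsection{Finite dimensionality} The \emph{support} of an $H_c(G,V)$-module is the set of common zeros of the polynomials in $\CC[V]$ that annihilate it. Here is the main theorem.

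\begin{theorem} \label{main}
Let $S=\CC^\times v$ with $v \neq 0$, and suppose that $S \nsubseteq \mathrm{supp}(L_c(\lambda))$. Then $\Res^G_{N_S} S^\lambda$ lies in the Serre subcategory of $\CC N_S$-mod generated by
$$L^{\otimes (c_\mu-c_\lambda)} \otimes \Res^G_{N_S} S^\mu \quad \text{for $\mu >_c \lambda$.}$$
\end{theorem}

The module $L_c(\lambda)$ is graded, so if it is finite dimensional then it is killed by all homogeneous polynomials of large degree, and the theorem applies to every $S$. Restricting to $G_S$ gives the weaker statement \cite[Corollary 1.4]{GGJL}.

\begin{corollary} \label{weak}
If $\dim L_c(\lambda)<\infty$ and $v \neq 0$, then each irreducible $G_S$-constituent of $S^\lambda$ occurs in some $S^\mu$ with $\mu >_c \lambda$.
\end{corollary}

\subsection{Proof of Theorem \ref{main}} \label{main proof}
Let $A \subseteq S^\lambda$ be the sum of the images of all $N_S$-maps
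$$L^{\otimes (c_\mu-c_\lambda)} \otimes S^\mu \longrightarrow S^\lambda \quad \text{with $\mu >_c \lambda$.}$$
It suffices to prove that $A=S^\lambda$. Let $J$ be the kernel of $\Delta_c(\lambda) \rightarrow L_c(\lambda)$. We claim that
\begin{equation} \label{claim}
f(v) \in A \quad \text{for all $f \in J$.}
\end{equation}

By Lemma \ref{euler lemma}(b), $J$ is graded and is zero in degree $0$. We argue by induction on the degree $d>0$. By linearity we may assume that $f$ lies in an irreducible $G$-submodule $F \cong S^\mu$ of the degree $d$ part of $J$.

Suppose first that $d \neq c_\mu-c_\lambda$. Evaluating the Euler identity \eqref{euler} at $v$ gives
$$(d+c_\lambda-c_\mu) f(v)=\sum_{i=1}^n x_i(v) \, (y_i f)(v),$$
where the $x_i$ are coordinates on $V$ and the $y_i$ are the corresponding Dunkl operators. Each $y_i f$ belongs to $J$ and has degree $d-1$, so $f(v) \in A$ by induction.

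Suppose next that $d=c_\mu-c_\lambda$, so that $\mu >_c \lambda$. If $g \in N_S$ and $gv=tv$, then homogeneity and \eqref{action} give
$$t^d \, (g \cdot f)(v)=(g \cdot f)(gv)=g(f(v)).$$
This holds for every $f \in F$, and says that $v^{\otimes d} \otimes f \mapsto f(v)$ is an $N_S$-map $L^{\otimes d} \otimes F \rightarrow S^\lambda$. Hence $f(v) \in A$ by the definition of $A$, and \eqref{claim} is proved.

Finally, rescale $v$ so that it lies outside $\mathrm{supp}(L_c(\lambda))$. Then some $a \in \CC[V]$ with $a(v)=1$ annihilates $L_c(\lambda)$. For every $e \in S^\lambda$ we have $a \otimes e \in J$, and therefore $e=(a \otimes e)(v) \in A$. \qed

\subsection{Earlier work} The only previous proof of Theorem \ref{main} that we know is the original one. It localizes the Cherednik algebra near $S$, in the spirit of Bezrukavnikov--Etingof \cite{BeEt}, and obtains a flat connection on the restriction of a module to $S$. It then computes the monodromy action of a braid group for standard modules, using the splitting of $N_S$, and concludes by filtering $J$ inside category $\OO_c$. The twist by $L$ appears there as a ratio of eigenvalues of monodromy. Above it appears because a homogeneous polynomial of degree $d$ satisfies $f(tv)=t^d f(v)$. None of the steps just listed is needed, nor is the existence of composition series in $\OO_c$.

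Two ingredients of our argument come from elsewhere. Passing to the fiber of $J$ at $v$ is the idea of the separate proof of Corollary \ref{weak} in \cite[1.5]{GGJL}, which uses a composition series and sees only the action of $G_S$. Dividing by $d+c_\lambda-c_\mu$ in the Euler identity is a familiar device. It is used for the polynomial representation by Dunkl--Opdam \cite{DuOp}, and for all standard modules by Griffeth--Juteau \cite[section 3]{GrJu}, whose recursion for $W$-exponential functions is the closest relative of our induction. They combine that recursion with parabolic induction and restriction to find the support of $L_c(\mathrm{triv})$. Our contribution is the observation that this division, together with homogeneity, already proves all of Theorem \ref{main}.

For Theorems \ref{flag} and \ref{recursion} we keep more of the original strategy. The initial term of a map, the fact that reflections outside $G_S$ do not contribute to it, and the induction along the flag are all in \cite[4.5 and 4.6]{GGJL}. The simplification is that we compute the initial term directly on polynomials, with no degenerate algebra or local system.

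\section{Cherednik algebras} \label{basics}

The material in this section is standard; see \cite{DuOp}, \cite{EtGi}, \cite{GGOR}, and, for arbitrary finite groups, \cite{EtMa}.

\subsection{Definition of the Cherednik algebra} A \emph{reflection} is an element $r \in G$ whose fixed space is a hyperplane. Choose $\alpha_r \in V^*$ vanishing exactly on this hyperplane. The algebra $H_c(G,V)$ is generated, inside $\mathrm{End}_\CC(\CC[V])$, by $\CC[V]$, $G$, and the commuting Dunkl operators
$$y=\partial_y-\sum_{r \in R} c_r \frac{\la \alpha_r,y \ra}{\alpha_r}(1-r) \quad \text{for $y \in V$.}$$

\subsection{Standard modules} Let $E$ be a finite dimensional $G$-module, and let the Dunkl operators act on it by zero. The induced $H_c(G,V)$-module $\Delta_c(E)$ is $\CC[V] \otimes E$, which we identify with the space of polynomial maps $f:V \rightarrow E$ and grade by polynomial degree. The ring $\CC[V]$ acts by multiplication, $G$ acts by \eqref{action}, and
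\begin{equation} \label{dunkl}
yf=\partial_y f-\sum_{r \in R} c_r \la \alpha_r,y \ra \frac{r \circ f-r \cdot f}{\alpha_r},
\end{equation}
where $r \circ f$ is the map $p \mapsto r(f(p))$. Note that $y$ lowers degree by one. We write $\Delta_c(\lambda)=\Delta_c(S^\lambda)$.

A vector is \emph{singular} if every Dunkl operator kills it. By Frobenius reciprocity, the module maps $\Delta_c(E) \rightarrow M$ are exactly the maps $a \otimes e \mapsto a\,\phi(e)$, where $\phi:E \rightarrow M$ is a $G$-map whose image consists of singular vectors.

\subsection{The Euler identity} Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be dual bases of $V^*$ and $V$.

\begin{lemma} \label{euler lemma}
Suppose $z$ acts on $E$ by a scalar $c_E$.
\begin{enumerate}
\item[(a)] If $f \in \Delta_c(E)$ is homogeneous of degree $d$, then
\begin{equation} \label{euler}
\sum_{i=1}^n x_i \, y_i f=(d+c_E)f-z \cdot f.
\end{equation}
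\item[(b)] Every submodule of $\Delta_c(E)$ is graded. If $E$ is irreducible, every proper submodule is zero in degree $0$.
\item[(c)] If $f \neq 0$ is singular and $z \cdot f=\gamma f$, then $f$ is homogeneous of degree $\gamma-c_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_i x_i \partial_{y_i} f=df$ and $\sum_i \la \alpha_r,y_i \ra x_i=\alpha_r$, formula \eqref{dunkl} gives
$$\sum_i x_i \, y_i f=df+\sum_{r \in R} c_r(f-r \circ f)-\sum_{r \in R} c_r (f-r \cdot f)=df+c_E f-z \cdot f.$$
This is (a). It shows that the degree $d$ part of $\Delta_c(E)$ is the $(d+c_E)$-eigenspace of the Euler element $\sum_i x_i y_i+z \in H_c(G,V)$, which implies (c) and the first part of (b). If $E$ is irreducible then any non-zero constant generates $\Delta_c(E)$, which implies the second part.
\end{proof}

In particular the sum of the proper submodules of $\Delta_c(\lambda)$ is proper, and $L_c(\lambda)$ is by definition the quotient by this sum.

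\section{Initial terms} \label{initial}

In this section we prove Theorems \ref{recursion} and \ref{flag}. Fix $v \neq 0$ and $S=\CC^\times v$.

\subsection{Expansion along the transverse slice} The decomposition $V=\CC v \oplus S^\perp$ is $N_S$-stable. The group $G_S$ acts faithfully on $S^\perp$, and its set of reflections there is $R_S$. For $r \in R$, we have $\alpha_r(v)=0$ if and only if $r \in R_S$. We write $y_S$ for the Dunkl operator of $H_c(G_S,S^\perp)$ attached to $y \in S^\perp$.

A non-zero map $\Delta_c(\lambda) \rightarrow \Delta_c(\mu)$ restricts to a non-zero $G$-map $\phi:S^\lambda \rightarrow \Delta_c(\mu)$ with singular image. By Lemma \ref{euler lemma}(c), each $\phi(e)$ is homogeneous of degree $d=c_\lambda-c_\mu$. Hence
$$\phi(e)(tv+u)=\sum_{j=0}^d t^{d-j} \phi_j(e)(u) \quad \text{for $t \in \CC$ and $u \in S^\perp$,}$$
where $\phi_j$ is a linear map from $S^\lambda$ to the degree $j$ part of $\Delta_c^S(S^\mu)$. Let $m$ be the least index for which the map $\phi_m$ is non-zero.

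\begin{lemma} \label{initial lemma}
The formula $e \otimes v^{\otimes (d-m)} \mapsto \phi_m(e)$ defines a non-zero $N_S$-map
$$S^\lambda \otimes L^{\otimes (d-m)} \longrightarrow \Delta_c^S(S^\mu)$$
whose image is killed by $y_S$ for all $y \in S^\perp$.
\end{lemma}

\begin{proof}
Let $g \in N_S$ with $gv=tv$. By \eqref{action} and the equivariance of $\phi$,
$$\phi(ge)(tv+gu)=g\big(\phi(e)(v+u)\big).$$
The terms of degree $m$ in $u$ give $t^{d-m} \phi_m(ge)=g \cdot \phi_m(e)$, which is the required equivariance.

Now put $\overline{\phi}(e)(u)=\phi(e)(v+u)$, so that $\overline{\phi}=\phi_m+\phi_{m+1}+\cdots+\phi_d$. For $y \in S^\perp$, expand the equation $y\phi(e)=0$ by \eqref{dunkl} and restrict it to $v+S^\perp$. The derivative and the terms with $r \in R_S$ add up to $y_S \overline{\phi}(e)$, because these $r$ fix $v$ and have $\alpha_r(v)=0$. In the other terms we use $r \cdot \phi(e)=\phi(re)$. The result is
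$$y_S \overline{\phi}(e)=\sum_{r \in R \setminus R_S} c_r \la \alpha_r,y \ra \frac{r \circ \overline{\phi}(e)-\overline{\phi}(re)}{\alpha_r(v)+\alpha_r|_{S^\perp}}.$$
On the right, every numerator vanishes to order at least $m$ at $u=0$ and no denominator vanishes there. So the component of degree $m-1$ of the left side is zero. This component is $y_S \phi_m(e)$.
\end{proof}

\subsection{Proof of Theorem \ref{recursion}} Decompose $S^\lambda$ and $S^\mu$ into irreducible $N_S$-modules. For some summands $S^\chi$ and $S^\nu$, the component
$$\psi:S^\chi \otimes L^{\otimes (d-m)} \longrightarrow \Delta_c^S(S^\nu)$$
of the map in Lemma \ref{initial lemma} is non-zero. Its image consists of singular vectors of degree $m$. Since $G_S$ acts trivially on $L$, the element $z_S$ acts on this image by $c_\chi$. Lemma \ref{euler lemma}(c), applied to $G_S$, gives $m=c_\chi-c_\nu$, and so $k=d-m \in \ZZ_{\geq 0}$. By Frobenius reciprocity $a \otimes e \mapsto a\,\psi(e)$ is a non-zero map of $H_c(G_S,S^\perp)$-modules, and it commutes with $N_S$ because $\psi$ does. \qed

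\subsection{Proof of Theorem \ref{flag}} There is nothing to prove if $n=0$. Otherwise apply Theorem \ref{recursion} with $v$ spanning $V_1$, so that $G_S=G_1$, and decompose $S^\chi$ and $S^\nu$ into irreducible $G_1$-modules. For some summands $S^{\lambda^1}$ and $S^{\mu^1}$ we obtain a non-zero map $\Delta_c(\lambda^1) \rightarrow \Delta_c(\mu^1)$ of $H_c(G_1,S^\perp)$-modules. Moreover $c_{\lambda^1}=c_\chi$ and $c_{\mu^1}=c_\nu$.

For $1 \leq j \leq n$ we have $V_j=V_1 \oplus (V_j \cap S^\perp)$, so the spaces $V_j \cap S^\perp$ form a complete flag in $S^\perp$ whose pointwise stabilizers in $G_1$ are the groups $G_j$. Induction on $n$ provides tableaux of shapes $\lambda^1$ and $\mu^1$. Prefixing $\lambda$ and $\mu$ to them gives tableaux $T$ and $U$ with $c_{U,j}-c_{T,j} \in \ZZ_{\geq 0}$ for $j<n$. For $j=n$, formula \eqref{content} gives $c_{U,n}-c_{T,n}=k \in \ZZ_{\geq 0}$. \qed

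\section{Examples}

\subsection{$G$ cyclic} Let $G$ be the group of $\ell$th roots of unity acting on $V=\CC$. Then $N_S=G$ and $L=V$, and the irreducible modules are $S^{\lambda_j}=L^{\otimes j}$ for $j \in \ZZ/\ell\ZZ$. The degree $d$ part of $\Delta_c(\lambda_j)$ is a copy of $S^{\lambda_{j-d}}$, so \eqref{euler} reads
$$y(x^d \otimes e)=(d+c_{\lambda_j}-c_{\lambda_{j-d}}) \, x^{d-1} \otimes e.$$
Thus $L_c(\lambda_j)$ is finite dimensional exactly when $c_{\lambda_{j-d}}-c_{\lambda_j}=d$ for some integer $d>0$. This is the condition in Theorem \ref{main}, which is therefore sharp in rank one.

The example also shows that the normalization $L=\CC v$ is forced. Take $\ell=3$ and choose $c$ with $c_{\lambda_0}=c_{\lambda_1}=0$ and $c_{\lambda_2}=1$. Then $L_c(\lambda_0)$ is one-dimensional and $L \otimes S^{\lambda_2} \cong S^{\lambda_0}$, whereas $L^* \otimes S^{\lambda_2} \not\cong S^{\lambda_0}$.

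\subsection{$G=S_4$} Let $S_4$ act on the vectors in $\CC^4$ with coordinate sum zero, and let $c=1/3$. The permutations of $f=(x_1-x_2)(x_3-x_4)$ span a copy of $S^{(2,2)}$ consisting of singular vectors in $\Delta_c(\mathrm{triv})$.

For $v=(1,1,1,-3)$ we find $f(v+u)=(u_1-u_2)(4+u_3)$ and $m=1$. The initial terms are the linear forms on $S^\perp$, which are indeed singular for $S_3$ at $c=1/3$.

For $v=(1,1,-1,-1)$ we find $f(v+u)=(u_1-u_2)(u_3-u_4)$, which is not singular for $S_2 \times S_2$ at $c=1/3$. But $(x_1-x_3)(x_2-x_4)$ does not vanish at $v$, so $m=0$ and the initial terms are constants. This is why $m$ must be the least order of vanishing over the whole of $S^\lambda$ in Lemma \ref{initial lemma}.

\end{document}
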